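\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[left=25mm,top=35mm,bottom=35mm,right=25mm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theoremintro}{Theorem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fz}{\mathfrak{z}}

\title{Centrally generated ideals of modular group algebras\\ and the nilpotency class}
\author{Claude}
\date{Autonomous unpublished manuscript}

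\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the modular group algebra of a finite $p$-group of odd order determines whether the group has nilpotency class three. For $p \geq 5$, it also detects class four, and it determines the class of every $p$-group with a two-generated derived subgroup. In addition, we find all groups, finite or infinite, whose group algebra over a field of odd characteristic is centrally essential.
\end{abstract}

\section{Introduction}

Let $G$ be a finite $p$-group and let $F$ be a field of characteristic $p$. The modular isomorphism problem asks whether $G$ can be recovered from the algebra $FG$. Garc\'ia-Lucas, Margolis and del R\'io \cite{GMR22} showed that this fails for $p=2$, while the problem is open for odd $p$. It is not even known whether $FG$ determines the nilpotency class $c(G)$ (see \cite[Problem 8.5]{MAR22}).

For $F=\F_p$, Bagi\'nski and Konovalov \cite{BAG07} proved that it does if $G$ has class two, exponent $p$ or a cyclic derived subgroup, or if $G$ is of maximal class and has an abelian maximal subgroup. Margolis and Stanojkovski \cite{MAR22b} treated groups of odd order and class three in which $\gamma_2(G)/\gamma_3(G)$ is cyclic and $\gamma_3(G)$ is elementary abelian. Recently, Tuzzolo \cite{TUZ26} showed that $\F_pG$ determines $G$ itself if $G$ has class at most $p-2$, exponent at most $p^2$ and a derived subgroup of exponent $p$. Our main result settles the question on the class for all groups of odd order and class three, and for two further families. It involves no condition on exponents and holds over every field.

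\begin{theoremintro}\label{theo:class}
Let $F$ be a field of odd characteristic $p$ and let $G$ and $H$ be finite $p$-groups with $FG \cong FH$. Then $c(G)=c(H)$ holds in each of the following cases:
\begin{enumerate}[(i)]
\item $c(G) \leq 3$,
\item $p \geq 5$ and $c(G) \leq 4$,
\item $p \geq 5$ and $G'$ can be generated by two elements.
\end{enumerate}
\end{theoremintro}

For $p \geq 5$, the class can be read off explicitly. Starting with $FG$, we repeatedly factor out the ideal generated by the nilpotent central elements, and we let $\ell(FG)$ be the number of steps needed to reach $F$.

\begin{theoremintro}\label{theo:length}
Let $F$ be a field of characteristic $p \geq 5$ and let $G$ be a finite $p$-group. Then
\[\min\{c(G),5\} \leq \ell(FG) \leq c(G).\]
If $G'$ can be generated by two elements, then $\ell(FG)=c(G)$.
\end{theoremintro}

The difficulty lies in the lower bound, since the algebras occurring in this process are in general not group algebras. We do not solve \cite[Problem 8.5]{MAR22} for arbitrary $p$-groups, and Example~\ref{ex:wreath} shows that the invariant $\ell(FG)$ alone cannot do so.

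The first step of the process is closely related to a problem of Markov and Tuganbaev \cite{MAR18}. A ring is called \emph{centrally essential} if every nonzero element $a$ admits a central element $c$ such that $ac$ is central and nonzero. They studied the groups with a centrally essential group algebra, reduced the finite case to $p$-groups, and showed that all $p$-groups of class at most two have this property while certain groups of order $p^5$ do not. In odd characteristic, we give the complete answer:

\begin{theoremintro}\label{theo:essential}
Let $F$ be a field of odd characteristic $p$ and let $G$ be an arbitrary group. Then $FG$ is centrally essential if and only if all conjugacy classes of $G$ are finite and $G'$ is a central $p$-subgroup of $G$.
\end{theoremintro}

For finite groups, Theorem~\ref{theo:essential} can also be deduced from the work of Brenner and K\"ulshammer \cite{BRE22} on the socle of the center of $FG$. Their result covers characteristic two as well (see Remark~\ref{rem:two}).

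The paper is organized as follows: Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:general}, we develop a method for bounding $\ell(FG)$ from below. It is applied to groups with a two-generated derived subgroup in Section~\ref{sec:twogenerated} and to groups of small class in Section~\ref{sec:small}, where the proofs of Theorems~\ref{theo:class} and~\ref{theo:length} are completed. Theorem~\ref{theo:essential} is proven in Section~\ref{sec:essential}.

\section{Notation}\label{sec:notation}

Let $G$ be a group. We set $[a,b]=aba^{-1}b^{-1}$ for $a,b \in G$ and denote the conjugacy class of $a$ by $[a]$. The terms of the lower and the upper central series are $\gamma_i(G)$ and $Z_i(G)$. If $G$ is a finite $p$-group, then $\Phi(G)$ is its Frattini subgroup, $\Omega_i(G)$ is generated by the elements of order at most $p^i$, and $\mho_1(G)$ is generated by the $p$-th powers.

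For a finite subset $X$ of $G$, the sum of its elements in $FG$ is written $X^+$. For a subgroup $N$ of $G$, we let $\omega(N)$ be the augmentation ideal of $FN$. If $N$ is normal, then $\omega(N)FG$ is the kernel of the canonical map $FG \to F[G/N]$. For finite $G$, we write $\fn(G)$ for the ideal of $FG$ generated by the sums $[x]^+$ with $x \notin Z(G)$. If $w$ is an element of a $G$-module which is fixed by a subgroup $S$, then $\Tr_S^G(w)$ is the sum of the images of $w$ under a left transversal of $S$ in $G$. Groups act on their group algebras by conjugation.

The center and the Jacobson radical of an $F$-algebra $A$ are denoted by $Z(A)$ and $J(A)$. We call $A$ \emph{local} if it is finite-dimensional and $A/J(A) \cong F$. From now on, $F$ has characteristic $p$, and $p$ is odd except in Remark~\ref{rem:two}.

\section{General properties}\label{sec:general}

In this section, we define $\ell(A)$ for a local algebra $A$ and show how to estimate it (see Section~\ref{sec:length}). Afterwards, we collect some facts on class sums (see Section~\ref{sec:classsums}) and on fixed points in certain quotients of group algebras (see Section~\ref{sec:fixed}).

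\subsection{The central length}\label{sec:length}

\begin{definition}
Let $A$ be a local algebra. We set $\zeta_0(A)=0$ and let $\zeta_{i+1}(A)/\zeta_i(A)$ be the ideal of $A/\zeta_i(A)$ generated by $J(Z(A/\zeta_i(A)))$. The \emph{central length} $\ell(A)$ is the least $n$ with $\zeta_n(A)=J(A)$. A surjective homomorphism $A \to B$ of local algebras is called \emph{collapsing} if it maps $Z(A)$ onto $F \cdot 1$.
\end{definition}

\begin{lemma}\label{lemma:length}
\leavevmode
\begin{enumerate}[(i)]
\item For every finite $p$-group $G$, we have $\ell(FG) \leq c(G)$.
\item Let $A=A_0 \to A_1 \to \dots \to A_n$ be a sequence of $n \geq 0$ collapsing homomorphisms. If $A_n$ is not commutative, then $\ell(A) \geq n+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\omega(Z_i(G)) \subseteq \zeta_i(FG)$. For $x \in Z_{i+1}(G)$, the element $x-1$ is then nilpotent and central modulo $\zeta_i(FG)$, so it lies in $\zeta_{i+1}(FG)$. The claim follows by induction.

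(ii) If $\zeta_i(A)$ is mapped to zero in $A_i$ and $i<n$, then $J(Z(A/\zeta_i(A)))$ is mapped into $J(Z(A_i))$ and hence to zero in $A_{i+1}$. By induction, $A_n$ is a quotient of $B=A/\zeta_n(A)$. Assume that $\ell(A) \leq n+1$. Then $B=F+J(Z(B))B$. As $J(Z(B))$ is nilpotent, this forces $B=Z(B)$, so $A_n$ is commutative, a contradiction.
\end{proof}

\begin{remark}\label{rem:field}
The center and the radical of a local algebra are compatible with field extensions. Hence $\zeta_i(FG)=F \otimes_{\F_p} \zeta_i(\F_pG)$ for all $i$, and $\ell(FG)=\ell(\F_pG)$. When we construct collapsing homomorphisms, we may therefore take $F=\F_p$.
\end{remark}

\subsection{Class sums}\label{sec:classsums}

Let $P$ be a finite $p$-group.

\begin{remark}\label{rem:image}
Let $G \to P$ be an epimorphism of finite $p$-groups whose kernel contains $Z(G)$, and let $K$ be a noncentral class of $G$ with image $\bar K$. Then $K^+$ is mapped to $(|K|/|\bar K|)\,\bar K^+$. This is zero unless $|K|=|\bar K|$, in which case $\bar K$ is noncentral. Consequently, $FG \to FP/I$ is collapsing for every proper ideal $I$ of $FP$ which contains $\fn(P)$.
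\end{remark}

Let $x \in P \setminus Z(P)$ and $C=C_P(x)$. We say that $g \in P$ is \emph{adjacent} to $x$ if $g \in N_P(C) \setminus C$ and $g^p \in C$. Such an element always exists, and we have
\begin{equation}\label{eq:adjacent}
[x]^+=\Tr_{C\langle g\rangle}^P\Bigl(\,\sum_{i=0}^{p-1} g^ixg^{-i}\Bigr).
\end{equation}

\begin{lemma}\label{lemma:orbit}
Let $g,x \in P$, set $y=[g,x]$ and $\sigma=[g,y]$, and suppose that $\sigma \in Z(P)$. Then
\[g^ixg^{-i}=y^i\sigma^{\binom{i}{2}}x \qquad \text{for all } i \geq 0.\]
If $y$ lies in an elementary abelian normal subgroup $E$ of $P$, then
\[\sum_{i=0}^{p-1} g^ixg^{-i} \equiv \binom{p}{3}(\sigma-1)x \pmod{\omega(E)^2FP}.\]
\end{lemma}

\begin{proof}
The first formula follows by induction from $gxg^{-1}=yx$ and $gyg^{-1}=\sigma y$. If $y \in E$, then $\sigma \in E$ and $y^i\sigma^{j} \equiv 1+i(y-1)+j(\sigma-1)$ modulo $\omega(E)^2$. The sum is therefore congruent to $\bigl(p+\binom p2(y-1)+\binom p3(\sigma-1)\bigr)x$, and $p$ divides $\binom p2$.
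\end{proof}

The following formula is well-known. We include a proof for convenience.

\begin{lemma}\label{lemma:power}
For every class $K$ of $P$, we have $(K^+)^p=\sum_{x \in K}x^p$.
\end{lemma}

\begin{proof}
The coefficient of $a \in P$ in $(K^+)^p$ counts the tuples $(x_1,\dots,x_p)$ of elements of $K$ with product $a$. These are permuted by the map $(x_1,\dots,x_p) \mapsto (x_2,\dots,x_p,a^{-1}x_1a)$. Its $p$-th power is conjugation with $a^{-1}$, so its order is a power of $p$. Its fixed points are the tuples $(x,\dots,x)$ with $x^p=a$.
\end{proof}

\subsection{Fixed points}\label{sec:fixed}

Let $F=\F_p$ and let $E$ be an elementary abelian normal subgroup of a finite $p$-group $L$. Recall that $e \mapsto e-1$ induces an isomorphism $E \cong \omega(E)/\omega(E)^2$.

\begin{lemma}\label{lemma:fixed}
Suppose that a finite group $P$ acts on $L$ by automorphisms and leaves $E$ invariant. For $x \in L$, let $S_x$ be the stabilizer of the coset $Ex$ in $P$. Then the fixed points of $P$ in $FL/\omega(E)^2FL$ are spanned by the images of the following elements:
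\begin{enumerate}[(i)]
\item $\Tr_{S_x}^P(x)$, where $x \in L$ is fixed by $S_x$. This is the sum over the $P$-orbit of $x$.
\item $\Tr_{S_x}^P(ex-x)$, where $x \in L$ is arbitrary and $e \in E$ is fixed by $S_x$.
\end{enumerate}
Moreover, distinct elements of $L$ have distinct images in $FL/\omega(E)^2FL$.
\end{lemma}

\begin{proof}
The quotient is the direct sum of the spaces $V_{Ex}=FEx/\omega(E)^2x$, one for each coset, and $P$ permutes the summands. Its fixed points are thus spanned by the elements $\Tr_{S_x}^P(w)$ with $w \in V_{Ex}$ fixed by $S_x$. We may assume that $w$ has coefficient sum $0$ or $1$. The map $e \mapsto ex-x$ is a bijection from $E$ onto the set of elements of $V_{Ex}$ with coefficient sum $0$. It does not depend on the representative $x$ of the coset, so it commutes with $S_x$. Adding $x$, we see that $Ex$ is mapped bijectively onto the set of elements with coefficient sum $1$. All claims follow.
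\end{proof}

\section{Groups with a two-generated derived subgroup}\label{sec:twogenerated}

Throughout this section, we assume $p \geq 5$ and $F=\F_p$. We use Blackburn's theorem \cite{BLA57} that the derived subgroup of a finite $p$-group is metacyclic whenever it can be generated by two elements. We also need three standard facts on a finite $p$-group $P$ (see \cite[III.9.4, III.10.5 and III.10.6]{HUP67}): If $\gamma_p(L) \subseteq \mho_1(L')$ for all subgroups $L$, then $P$ is regular. If $P$ is regular, then $\Omega_1(L)$ has exponent at most $p$ for every subgroup $L$. Finally, in a regular group, $[g^p,x]=1$ is equivalent to $[g,x]^p=1$.

\begin{lemma}\label{lemma:twogenerated}
Let $P$ be a finite $p$-group such that $P'$ can be generated by two elements, and set $E=\Omega_1(P')$. Then $E$ is an elementary abelian subgroup of $Z_2(P)$, and $\fn(P) \subseteq \omega(E)^2FP$.
\end{lemma}

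\begin{proof}
For every subgroup $L$ of $P$, the group $L'$ is metacyclic of odd order. Hence $\Phi(L')=\mho_1(L')$ has index at most $p^2$ in $L'$, which yields $\gamma_p(L) \subseteq \gamma_4(L) \subseteq \mho_1(L')$. Thus $P$ is regular. In particular, $E$ is metacyclic of exponent at most $p$, so $|E| \leq p^2$ and $E \subseteq Z_2(P)$. If $g$ is adjacent to $x \in P \setminus Z(P)$, then $[g^p,x]=1$ implies $[g,x] \in E$, and $[g,[g,x]]$ is central. Since $p$ divides $\binom p3$, Lemma~\ref{lemma:orbit} and \eqref{eq:adjacent} show that $[x]^+ \in \omega(E)^2FP$.
\end{proof}

\begin{proposition}\label{prop:twogenerated}
Let $G$ be a finite $p$-group such that $G'$ can be generated by two elements. Then $\ell(FG)=c(G)$.
\end{proposition}

\begin{proof}
For a quotient group $P$ of $G$, we set $\fz(P)=\omega(\Omega_1(Z(P)))^2FP$ and $\bar P=P/Z(P)$. We claim that the canonical map $FP/\fz(P) \to F\bar P/\fz(\bar P)$ is collapsing.

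The center of $FP/\fz(P)$ is described by Lemma~\ref{lemma:fixed}, applied to the subgroup $\Omega_1(Z(P))$ of $P$. The elements of type (ii) vanish in $F\bar P$, and those of type (i) are class sums. The elements of $Z(P)$ are mapped to $1$. By Lemma~\ref{lemma:twogenerated}, the other class sums lie in $\omega(\Omega_1(P'))^2FP$, and the image of $\Omega_1(P')$ in $\bar P$ is contained in $\Omega_1(Z(\bar P))$. Hence they are mapped into $\fz(\bar P)$, which proves the claim.

Set $c=c(G)$. By Lemma~\ref{lemma:length}, we may assume $c \geq 3$. With $G_i=G/Z_i(G)$, we obtain collapsing homomorphisms
\[FG \to FG_1/\fz(G_1) \to \dots \to FG_{c-2}/\fz(G_{c-2}).\]
By Lemma~\ref{lemma:fixed}, the nonabelian group $G_{c-2}$ embeds into the last algebra. Now Lemma~\ref{lemma:length} yields $\ell(FG)=c$.
\end{proof}

\section{Groups of small nilpotency class}\label{sec:small}

We now construct collapsing homomorphisms for groups of class three (see Section~\ref{sec:three}) and class four (see Section~\ref{sec:four}). In these two parts, we assume $F=\F_p$. The prime $3$ requires an additional argument, which is given in Section~\ref{sec:p3}. In Section~\ref{sec:proofs}, we derive the main results.

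\subsection{Class three}\label{sec:three}

Let $P$ be a finite $p$-group such that $\gamma_3(P)=\langle s\rangle$ has order $p$. Then $s$ is central and $Y=P'$ is abelian. We set $E=\Omega_1(Y)$ and $D=\Omega_2(Y)$, and consider the ideals
\[\fq_0=\bigl(\omega(E)^2+\omega(E)\,\omega(D)^2\bigr)FY, \qquad \fq(P)=\fq_0FP, \qquad \fe(P)=\omega(E)^2FP\]
of $FY$ and $FP$, respectively. Note that $\fe(P) \subseteq \fq(P)$.

\begin{lemma}\label{lemma:classsumsthree}
Let $K=[x]$ be a noncentral class of $P$ with $K^+ \notin \fe(P)$. Then $p=|K|=3$, the elements of $K$ commute, and their product is different from $x^3$.
\end{lemma}

\begin{proof}
If $sK=K$, then $K^+ \in (s-1)^{p-1}FP \subseteq \fe(P)$. Hence $s^mx \in K$ implies $s^m=1$. It follows that $C=C_P(x)$ is the kernel of the homomorphism $P \to Y/\langle s\rangle$, $g \mapsto [g,x]\langle s\rangle$. In particular, $C$ contains $Y$ and is the centralizer of every element of $K$.

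Let $gC$ have order $p$ in $P/C$. For $x' \in K$, we have $[g,x'] \in [g,x]\langle s\rangle$, so $\sigma=[g,[g,x']]$ does not depend on $x'$. The first formula in Lemma~\ref{lemma:orbit}, with $i=p$, shows that $[g,x'] \in E$. By the second formula, the sum over the $\langle g\rangle$-orbit of $x'$ is congruent to $\binom p3(\sigma-1)x'$ modulo $\fe(P)$. As $K^+ \notin \fe(P)$, we obtain $p=3$ and $\sigma \neq 1$.

Since cubes centralize $Y$, the element $g$ is not a cube. This holds for every choice of $g$, so $P/C$ has exponent $3$, and $K \subseteq Ex$ follows. Hence $K^+ \equiv \frac{|K|}{3}(\sigma-1)x$ modulo $\fe(P)$, which forces $|K|=3$. With $y=[g,x]$, we have $K=\{x,yx,y^2\sigma x\}$. These elements commute, and their product is $\sigma x^3$.
\end{proof}

\begin{proposition}\label{prop:three}
There is a collapsing homomorphism from $FP/\fq(P)$ onto a noncommutative algebra.
\end{proposition}

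\begin{proof}
For $g \in P$, we define a homomorphism $\chi_g \colon Y \to \F_p$ by $[g,u]=s^{\chi_g(u)}$, and a derivation $\delta_g$ of $FY$ by $\delta_g(u)=\chi_g(u)u$ for $u \in Y$. Let $\varepsilon$ denote the augmentation map of $FY$. Since $FY$ is free over $FE$, there is a homomorphism $\pi$ from the additive group $\omega(E)FY$ to $E$ with
\[\pi((e-1)f)=e^{\varepsilon(f)} \qquad \text{for } e \in E,\ f \in FY.\]
It is trivial on $\fq_0$.

Fix $a \in P$ with $\chi_a \neq 0$, and choose $t \in Y$ with $\chi_a(t)=1$. The subgroup $C_Y(a)$ contains $s$ and is therefore normal in $P$. Set $N=C_Y(a)Z(P)$ and $\bar P=P/N$. As $N \cap Y=C_Y(a)$, the group $\bar P'=\langle \bar t\,\rangle$ has order $p$. Hence $R=F\bar P/(\bar t-1)^2F\bar P$ is a noncommutative quotient of $FP/\fq(P)$. For $f \in FY$ and $x \in P$, the image of $fx$ in $R$ is
\begin{equation}\label{eq:image}
\bigl(\varepsilon(f)+\varepsilon(\delta_a(f))(\bar t-1)\bigr)\bar x.
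\end{equation}

The algebra $FP/\fq(P)$ is the direct sum of the $P$-invariant subspaces $FYx/\fq_0x$. It thus suffices to show that \eqref{eq:image} is a scalar whenever $fx$ is central modulo $\fq(P)$. Since $(s-1)^2 \in \fq_0$, we have $gfg^{-1} \equiv f+(s-1)\delta_g(f)$ modulo $\fq_0$. With $y_g=[g,x]$, the centrality of $fx$ translates to
\begin{equation}\label{eq:central}
(y_g-1)f+y_g(s-1)\delta_g(f) \in \fq_0 \qquad \text{for all } g \in P.
\end{equation}
In particular, $(y_g-1)f \in \omega(E)FY$. If $y_g \in E$, applying $\pi$ to \eqref{eq:central} yields
\begin{equation}\label{eq:pi}
y_g^{\varepsilon(f)}\,s^{\varepsilon(\delta_g(f))}=1.
\end{equation}

First let $\varepsilon(f) \neq 0$, say $\varepsilon(f)=1$. Then $f$ is a unit, so $y_g \in E$ for all $g \in P$. Write $f=\sum_{u \in Y} f_uu$ with integers $f_u$ and set $v=\prod_{u \in Y}u^{f_u}$. Then $\chi_g(v)=\varepsilon(\delta_g(f))$, and \eqref{eq:pi} shows that $vx \in Z(P)$. By \eqref{eq:image}, the elements $fx$ and $vx$ have the same image in $R$, which is $1$.

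Now let $\varepsilon(f)=0$. We have to prove $\varepsilon(\delta_a(f))=0$. For $y_a \in E$, this follows from \eqref{eq:pi}, so suppose that $y_a \notin E$. By Lemma~\ref{lemma:orbit}, there is a power $g$ of $a$ such that $y=y_g$ has order $p^2$. The annihilator of $y-1$ in $F[Y/E]$ is generated by $(y-1)^{p-1}$. Hence $f$ lies in the ideal
\[\fr=\omega(E)FY+\omega(D)^2FY.\]
We apply $\delta_a$ to \eqref{eq:central}. Using $\delta_a(\fq_0) \subseteq \fr$ and $\delta_a(s)=0$, we find
\[\chi_a(y)\,yf+(y-1)\delta_a(f) \in \fr,\]
and thus $(y-1)\delta_a(f) \in \fr$. On the other hand, $yE$ is a nontrivial element of the elementary abelian group $D/E$, so $y-1 \notin \fr$. Therefore $\delta_a(f)$ is not a unit, that is, $\varepsilon(\delta_a(f))=0$.
\end{proof}

\subsection{Class four}\label{sec:four}

In this part, we assume $p \geq 5$ and use the Lazard correspondence (see \cite[Chapter 10]{KHU98}). It attaches to a $p$-group $Q$ of class less than $p$ a Lie ring $\mathfrak L$ of the same class, with bracket $(\cdot,\cdot)$, together with a bijection $\log \colon Q \to \mathfrak L$. Normal subgroups correspond to ideals, the lower central series correspond to each other, and the construction is compatible with quotients. The product in $Q$ is given by the Baker--Campbell--Hausdorff formula, and conjugation with $g$ corresponds to $\exp(\operatorname{ad}\log g)$. In particular, $g^n$ commutes with $x$ if and only if $n(\log g,\log x)=0$.

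\begin{proposition}\label{prop:four}
Let $Q$ be a finite $p$-group of class four and let $N$ be a normal subgroup containing $Z(Q)$ such that $P=Q/N$ satisfies $|\gamma_3(P)|=p$. Then the canonical map $FQ \to FP$ induces a collapsing homomorphism $FQ/\fn(Q) \to FP/\fq(P)$.
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{sec:three} for $P$ and denote images in $P$ by bars. The set $X=\{u \in Q' \colon u^p=1\}$ is a normal subgroup of $Q$ with $\bar X \subseteq E$, and $\mathfrak X=\log X$ is an ideal of $\mathfrak L$ annihilated by $p$. Let $\fm$ be the space of all $\sum_{b \in Q} v_bb \in FQ$ such that
\begin{equation}\label{eq:moments}
\sum_{b \in Xx}v_b=0 \qquad\text{and}\qquad \sum_{b \in Xx}v_b(\log b-\log x)=0 \qquad \text{for all } x \in Q.
\end{equation}
The second sum is taken in $\mathfrak X$. If $FQ$ is identified with the group algebra $F\mathfrak L$ of the additive group of $\mathfrak L$ by means of $\log$, then $\fm$ becomes $\omega(\mathfrak X)^2F\mathfrak L$.
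\medskip

We first show that $\fn(Q) \subseteq \fm$. Let $g$ be adjacent to $x \in Q \setminus Z(Q)$ and let $b \in Q$. Then $(\log g,\log x) \in \mathfrak X$. Since $\mathfrak L$ has class four, we have
\[\log(g^ixg^{-i}b)-\log(xb)=ic_1+i^2c_2+i^3c_3\]
with elements $c_1,c_2,c_3$ of the ideal generated by $(\log g,\log x)$ which do not depend on $i$. As $p \geq 5$, the sums $\sum_{i=0}^{p-1}i^j$ with $1 \leq j \leq 3$ are divisible by $p$. Hence $\sum_{i=0}^{p-1} g^ixg^{-i}b \in \fm$. By \eqref{eq:adjacent}, every element of $\fn(Q)$ is a linear combination of sums of this form.
\medskip

Next we show that $\fm$ is mapped into $\fe(P)$. For $e \in E$ and $x \in Q$, the equation
\[\log(e\bar x)-\log \bar x=\log e+\tfrac12(\log e,\log \bar x)\]
holds in the Lie ring of $P$, because $P$ has class three. The right-hand side, as a function of $e$, is a group isomorphism $E \to \log E$. For $b \in Xx$, write $\bar b=e_b\bar x$ with $e_b \in E$. Then \eqref{eq:moments} yields $\sum_b v_b=0$ and $\prod_b e_b^{v_b}=1$, where $b$ runs through $Xx$. This means $\sum_b v_be_b \in \omega(E)^2$, as required. In particular, the map $FQ/\fn(Q) \to FP/\fq(P)$ is well-defined.
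\medskip

An element of $FQ$ which is central modulo $\fn(Q)$ is fixed by $Q$ modulo $\fm$. We apply Lemma~\ref{lemma:fixed} to the action of $Q$ on the additive groups $\mathfrak X \subseteq \mathfrak L$. It remains to verify that the elements listed there become scalars in $FP/\fq(P)$. Those of type (i) are class sums, so they are mapped to $1$ or $0$. An element of type (ii) has the form $\Tr_S^Q(x'-x)$, where $S$ is the stabilizer of $Xx$ and $\log x'=\log x+\log u$ for some $u \in C_X(S)$. If $S=Q$, then $u \in Z(Q) \subseteq N$, so $x'-x$ vanishes in $FP$.

Suppose that $S \neq Q$, and choose $g \in N_Q(S) \setminus S$ with $g^p \in S$. Then $p(\log g,\log x) \in \mathfrak X$. The ideal generated by $(\log g,\log x)$ is thus annihilated by $p^2$, and it contains $\log\,[g,x]$. Hence $y=[\bar g,\bar x]$ lies in $D$. The image of $x'-x$ in $FP$ is $w=(e-1)\bar x$ for some $e \in E$. Writing $[\bar g,e]=s^m$ and using Lemma~\ref{lemma:orbit}, we obtain, modulo $\fe(P)$,
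\begin{align*}
\sum_{i=0}^{p-1}\bar g^{\,i}w\bar g^{-i} &\equiv \sum_{i=0}^{p-1}\bigl((e-1)+mi(s-1)\bigr)y^i\bar x\\
&=\bigl((e-1)(y-1)^{p-1}-m(s-1)y(y-1)^{p-2}\bigr)\bar x.
\end{align*}
Here we used the identity $\sum_{i=0}^{p-1}T^i=(T-1)^{p-1}$ in $\F_p[T]$ and its derivative. Since $p-2 \geq 2$, the last expression lies in $\fq(P)$. By the transitivity of the trace maps, $\Tr_S^Q(x'-x)$ is mapped into $\fq(P)$ as well.
\end{proof}

\subsection{Characteristic three}\label{sec:p3}

Let $F$ be an arbitrary field of characteristic $3$. The following lemma will rule out the exceptional classes of Lemma~\ref{lemma:classsumsthree}.

\begin{lemma}\label{lemma:p3}
Let $G$ and $H$ be finite $3$-groups with $FG \cong FH$ and $c(G) \leq 3$. If the class of $x \in H$ has length $3$, then $x^3 \in Z(H)$.
\end{lemma}

\begin{proof}
Let $g \in G$ be adjacent to $b \in G \setminus Z(G)$, and set $y=[g,b]$ and $\sigma=[g,y]$. Lemma~\ref{lemma:orbit} gives $y^3\sigma^3=1$, so $y^3$ is central. Hence $[h,y]^3=[h,y^3]=1$ for all $h \in G$. In particular, we have $\sigma^3=1$ and $y^3=1$. Since $[b,y]$ is central, it follows that
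\[gb^3g^{-1}=(yb)^3=y^3b^3[b,y]^3=b^3.\]
Thus $3$ divides $|C_G(b^3):C_G(b)|$, and Lemma~\ref{lemma:power} yields $([b]^+)^3=0$.

The noncentral class sums of $G$ span the intersection of $Z(FG)$ with the span of the elements $uv-vu$ for $u,v \in FG$. By the above, every element of this intersection has cube zero. This property carries over to $FH$, so $([x]^+)^3=0$. If $x^3$ were not central, Lemma~\ref{lemma:power} would give $([x]^+)^3=[x^3]^+ \neq 0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{theo:class} and~\ref{theo:length}}\label{sec:proofs}

\begin{proposition}\label{prop:lower}
Let $H$ be a finite $p$-group and let $n \leq c(H)$. Then $\ell(FH) \geq n$ holds in each of the following cases:
\begin{enumerate}[(i)]
\item $n \leq 3$,
\item $p \geq 5$ and $n \leq 5$,
\item $p=3$, $n=4$, and $x^3 \in Z(H)$ for all $x \in H$ with $|[x]|=3$.
\end{enumerate}
\end{proposition}

\begin{proof}
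By Remark~\ref{rem:field}, we may assume $F=\F_p$. The case $n \leq 1$ is clear. Otherwise, by Lemma~\ref{lemma:length}, it suffices to find a sequence of $n-2$ collapsing homomorphisms from $FH$ to a noncommutative algebra. For $n=2$, there is nothing to do. We will use that a $p$-group of class greater than $k \geq 2$ has a normal subgroup containing the center such that the quotient $P$ satisfies $|\gamma_k(P)|=p$.

For $n=3$, choose such a quotient $P$ of $H$ with $P'=\langle t\rangle$ of order $p$. The noncentral classes of $P$ are cosets of $P'$, so $\fn(P) \subseteq (t-1)^2FP$. By Remark~\ref{rem:image}, the map from $FH$ onto the noncommutative algebra $FP/(t-1)^2FP$ is collapsing.

For $n=4$, choose a quotient $P$ of $H/Z(H)$ with $|\gamma_3(P)|=p$. In view of Proposition~\ref{prop:three}, we need to show that $FH \to FP/\fq(P)$ is collapsing. Suppose that this fails. By Remark~\ref{rem:image} and Lemma~\ref{lemma:classsumsthree}, we then have $p=3$, and $H$ has a class $K=[x]$ of length $3$ such that $x^3$ and the product $z$ of the elements of $K$ have different images in $P$. The subgroup $C_H(x)$ has index $3$ and is therefore normal, so the elements of $K$ commute and $z \in Z(H)$. By assumption, $x^3 \in Z(H)$. Hence both elements are trivial in $P$, which is a contradiction.

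For $n=5$, the group $Q=H/Z(H)\gamma_5(H)$ has class four. Choose a quotient $P$ of $Q/Z(Q)$ with $|\gamma_3(P)|=p$. By Remark~\ref{rem:image} and Proposition~\ref{prop:four}, the maps $FH \to FQ/\fn(Q) \to FP/\fq(P)$ are collapsing. Proposition~\ref{prop:three} provides the third map.
\end{proof}

Theorem~\ref{theo:length} now follows from Lemma~\ref{lemma:length}\,(i), Remark~\ref{rem:field} and Propositions~\ref{prop:twogenerated} and~\ref{prop:lower}.

\begin{proof}[Proof of Theorem~\ref{theo:class}]
In the cases (i) and (ii), assume that $c(H)>c(G)$. Then Proposition~\ref{prop:lower} applies with $n=c(G)+1$. For $p=3$ and $n=4$, its hypothesis is supplied by Lemma~\ref{lemma:p3}. We arrive at the contradiction
\[c(G)<\ell(FH)=\ell(FG) \leq c(G).\]
Hence $c(H) \leq c(G)$. In particular, $H$ satisfies the same hypothesis as $G$, and interchanging the two groups gives $c(G)=c(H)$.

In case (iii), note that $I=\omega(G')FG$ is the smallest ideal of $FG$ with a commutative quotient. We have $\dim I/I^2=d \cdot \dim FG/I$, where $d$ is the minimal number of generators of $G'$. Thus $H'$ can be generated by two elements as well, and Theorem~\ref{theo:length} yields $c(G)=\ell(FG)=\ell(FH)=c(H)$.
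\end{proof}

In general, the class is not bounded in terms of $p$ and the central length:

\begin{example}\label{ex:wreath}
Let $G=C_{p^n} \wr C_p$, a group of class $n(p-1)+1$, and let $x_1,\dots,x_p$ be the standard generators of the base group. The elementary symmetric polynomials of positive degree in $x_1-1,\dots,x_p-1$ lie in $J(Z(FG))$. In a polynomial ring in $p$ variables, they generate an ideal of codimension $p!$. Hence $\dim FG/\zeta_1(FG) \leq p \cdot p!$, and $\ell(FG)$ is bounded independently of $n$.
\end{example}

\section{Centrally essential group algebras}\label{sec:essential}

In this section, $G$ is an arbitrary group. Recall that $G$ is an FC-group if all its conjugacy classes are finite. In this case, every finite subset of $G$ lies in a finitely generated normal subgroup $L$, and $G/C_G(L)$ is finite. By \cite[Lemma 2.1]{MAR18}, $G$ is an FC-group whenever $FG$ is centrally essential. The averaging argument in the next proof is taken from \cite[Proposition 2.5]{MAR18}, where it is used for finite groups.

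\begin{lemma}\label{lemma:pgroup}
Suppose that $FG$ is centrally essential. Then $G/C_G(L)$ is a finite $p$-group for every finitely generated normal subgroup $L$ of $G$, and $G'$ is a locally finite $p$-group.
\end{lemma}

\begin{proof}
Let $x \in G$ induce an automorphism of $L$ whose order $m$ is prime to $p$. For $a \in L$, the element $r=a-xax^{-1}$ satisfies $\sum_{i=0}^{m-1}x^irx^{-i}=0$. If both $c$ and $rc$ are central in $FG$, multiplying this equation with $c$ gives $m \cdot rc=0$. Hence $r=0$, so $x$ centralizes $L$. This proves the first claim. In particular, $L/Z(L)$ is a finite $p$-group. By Schur's theorem (see \cite[10.1.4]{ROB96}), so is $L'$. Every finite subset of $G'$ is contained in $L'$ for a suitable $L$, which proves the second claim.
\end{proof}

The element $v$ in the following proof is a variant of the elements used in \cite[Lemma 2.7]{MAR18} and in \cite[Section 4.2]{BRE22}.

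\begin{proof}[Proof of Theorem~\ref{theo:essential}]
First let $G$ be an FC-group such that $G'$ is a central $p$-subgroup. We argue as in \cite[Proposition 2.6]{MAR18}. Let $0 \neq v \in FG$. The commutators of elements of $G$ with elements of the support of $v$ generate a finite central $p$-subgroup $T$. As $\omega(T)$ is nilpotent, there is $c \in FT$ with $vc \neq 0$ and $vc\,\omega(T)=0$. Then $vc$ is a linear combination of sums $(Tx)^+$ with $x$ in the support of $v$, and these are central.
\medskip

Conversely, let $FG$ be centrally essential. By Lemma~\ref{lemma:pgroup}, it remains to prove $G' \subseteq Z(G)$. Assume that this is false. Then $G$ has a finitely generated normal subgroup $L$ such that $T=[G,L]$ is not contained in $Z(L)$. Since $L$ is generated by finitely many finite classes of $G$, the group $T$ is finitely generated. By Lemma~\ref{lemma:pgroup}, it is a finite $p$-group on which $G$ acts as a $p$-group. Hence there is a normal subgroup $M$ of $G$ with
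\[T \cap Z(L) \subseteq M \subseteq T \qquad\text{and}\qquad |T:M|=p,\]
and $T/M$ is central in $G/M$. Choose $h \in G$ and $a \in L$ with $t=[h,a] \notin M$. We set
\[w=M^+(t-1)^{p-2} \in Z(FG) \qquad\text{and}\qquad v=wa \neq 0.\]
Note that $w(t-1)=T^+$. Let $c \in Z(FG)$ be such that $vc$ is central. We will show $vc=0$, which is the desired contradiction.

We can write $c=c_0+c_1$, where $c_0 \in FC_G(L)$ and $c_1$ is a linear combination of sums $O^+$ over conjugation orbits $O$ of $L$ with $|O|>1$. Such an orbit has $p$-power length and is contained in a coset $Tx$. Its image in $G/M$ is either a single element or the image of the whole coset. Accordingly, $M^+O^+$ is zero or a multiple of $T^+x$. As $p>2$ and $(t-1)T^+=0$, we obtain $wO^+=0$ in both cases. Thus $vc=vc_0$.

From $hvh^{-1}=tv$, we deduce
\[0=h(vc)h^{-1}-vc=(t-1)vc=(t-1)vc_0=aT^+c_0.\]
Hence the image of $c_0$ in $F[G/T]$ is zero. Since $T \cap C_G(L)=T \cap Z(L)=M \cap C_G(L)$, two elements of $C_G(L)$ are congruent modulo $T$ if and only if they are congruent modulo $M$. Therefore $M^+c_0=0$, and $vc=vc_0=0$ follows.
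\end{proof}

\begin{remark}\label{rem:two}
Let $F$ have characteristic $2$ and let $P$ be a finite $2$-group. Let $Y(P)$ be generated by the elements $fg^{-1}$, where $\{f,g\}$ runs through the classes of length $2$. By \cite[Theorem 2]{BRE22}, the socle of $Z(FP)$ is an ideal of $FP$ if and only if $P' \subseteq Y(P)Z(P)$. This is also the condition for $FP$ to be centrally essential.

To see this, observe that $FP$ is centrally essential precisely if the ideal $I=\Ann_{FP}(J(Z(FP)))$, which is the socle of $FP$ as a $Z(FP)$-module, lies in $Z(FP)$. In that case, $I$ is the socle of $Z(FP)$, and $P' \subseteq Y(P)Z(P)$ follows. Conversely, the elements of $I$ are annihilated by $z-1$ for $z \in Z(P)$ and by $f+g$ for every class $\{f,g\}$. If $P' \subseteq Y(P)Z(P)$, this gives $I \subseteq (P')^+FP \subseteq Z(FP)$. Together with the reduction in \cite[Theorem 1.1]{MAR18}, this describes all finite groups with a centrally essential group algebra in characteristic two. We do not treat infinite groups in this characteristic.
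\end{remark}

\end{document}
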